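# The Limits of Eliciting Informed Preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planner wants to act on the preferences people would have if they studied their options, but studying is costly. Known mechanisms succeed in one equilibrium and may learn nothing in another. We determine exactly what a finite mechanism can guarantee in every equilibrium of a large population, for any prior and a general class of information costs. One sequence of mechanisms, which uses neither the prior nor the cost, reaches this limit in every instance. The result covers market research, social choice among any number of alternatives, and markets with interdependent values. For generic priors and finite costs the limit is all or nothing. The first best can be guaranteed if a lone consumer facing fair prices would gain from some information, and otherwise nothing beyond the prior can be guaranteed.

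*Keywords:* Preference elicitation; full implementation; detail-free mechanisms; rational inattention.

## 1 Introduction

Suppose a city must pick one of several transit plans. Residents could work out how each plan would affect them, but this takes effort, and no resident has much reason to make it. The city knows neither how residents' values are related nor what studying costs them. How much can it be sure to learn?

Camara, Immorlica and Lucier (2025), henceforth CIL, formalize this question and show that betting helps. If participants are paid to predict each other's reports, there is an equilibrium in which the planner learns the population's average value. But a bet on one's peers is worth studying for only if the peers are informed. Across all equilibria, CIL therefore guarantee only that the planner does as well as he would by acting on the prior. They note that bad equilibria cannot always be removed, and they list equilibrium multiplicity among their open problems.

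This paper finds the best possible guarantee in every instance and shows that a planner who knows nothing about the instance can attain it.

**Model.** Agents are identically distributed and independent given a hidden state. Each has access to evidence and pays to process it. We allow CIL's finite sets of signals as well as flexible technologies such as rational inattention. We drop their key assumption that an agent can learn her own value. The planner estimates average values, chooses a common alternative, or runs a market.

**The Elicitation Frontier.** Suppose the planner knows something about the state. He can offer a consumer any menu whose terms depend on that knowledge. Call the knowledge *closed* if every such menu has an optimal response whose market shares he could already predict.

Theorem 1 says that the best guarantee across all equilibria equals the value of the worst closed body of knowledge. No mechanism does better, even one tailored to the instance, and a single detail-free sequence does as well. If processing all of one's evidence has finite cost, the same sequence reaches the first best in its best equilibrium. By either criterion, knowing the environment is asymptotically worthless to the planner.

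**Reaching the First Best.** The guarantee often equals the first best. For generic priors and finite costs, one inequality about a lone consumer decides whether the planner can guarantee everything or nothing (Theorem 2). Any free hint about one's value is enough, however costly the rest of the evidence is.

With Shannon costs of any size, and evidence that reveals one's own value, the planner reaches the first best in both of CIL's problems, for every prior and in every equilibrium (Theorem 3). Finally, when evidence reveals values and the conditions of Theorem 2 for the first best hold, a simple two-group mechanism recovers the entire demand curve in every equilibrium (Theorem 4). CIL show that no mechanism can do so in all instances.

### 1.1 Related Literature

**Preference Elicitation.** CIL is the closest work. We take from it the first two problems, the ex-ante benchmark, the use of large bets to induce learning, and the occasional random dictator. Like CIL, we build on Becker, DeGroot and Marschak (1964), or BDM. Schoenebeck and Tao (2021) and Pakzad-Hurson (2022) aggregate information when agents do not know their preferences, under particular information structures and with multiple equilibria.

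**Full Implementation.** Closedness is a population analogue, with endogenous information, of measurability in Abreu and Matsushima (1992) and strategic distinguishability in Bergemann, Morris and Takahashi (2017). Testing agents with a rich family of menus comes from that literature, as does building a pooling equilibrium by a fixed-point argument. Brooks (2013) shows that a seller can elicit an unknown prior from bidders whose information is exogenous.

**Mechanism Design with Information Acquisition.** Pei and Strulovici (2021) show that an uninformed equilibrium survives when learning is expensive enough. They also give a condition under which one agent's own stake permits full implementation. Part 1 of Theorem 2 is a version of their first observation. Larionov, Pham, Yamashita and Zhu (2025) reach the first best by letting agents correlate the noise in their signals, which we rule out, as CIL do.

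**Peer Prediction.** One component of our mechanism is the method of Miller, Resnick and Zeckhauser (2005), with the folklore device of letting agents announce the payment table. Another resembles the self-resolving markets of Srinivasan, Karger and Chen (2023), which have uninformative equilibria. Betting on the verdict of a rarely convened jury has been proposed informally (e.g., Buterin 2024). Gao, Wright and Leyton-Brown (2019) study scoring against occasional ground truth, which our planner does not have.

**Markets.** Grossman and Stiglitz (1980), Jehiel and Moldovanu (2001), and Bergemann and Välimäki (2002) identify obstacles to efficiency under costly information or interdependent values. McLean and Postlewaite (2002) obtain approximate efficiency in one equilibrium, with a known prior and exogenous information. Our result is also approximate, but it is detail-free, counts information costs, and holds in every equilibrium.

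## 2 Model

There are $n$ agents, a default alternative worth zero, and $d$ other alternatives. Agent $i$'s values are $v_i\in[-1,1]^d$. A lottery is a point of $D=\{x\in\mathbb R^d_+:\sum_k x_k\le 1\}$, and we identify the set $X$ of alternatives with the vertices of $D$.

### 2.1 Information Acquisition

A state $\omega$ is drawn from an arbitrary probability space. Agent $i$'s *evidence* $y_i$, which is everything she could find out, lies in a finite set $Y$. Given $\omega$, the pairs $(y_i,v_i)$ are i.i.d. Write

$$\nu(y)=\Pr[y_i=y\mid\omega],\qquad \mu(y)=\mathbb E\,\nu(y)>0,\qquad \bar v=\mathbb E[v_i\mid\omega].$$

An agent choosing from a finite set $A$ adopts a *rule* $\rho:Y\to\Delta(A)$. She then picks $a$ with probability $\rho_a(y_i)$, using independent randomness, and pays $C(\rho)\in[0,\infty]$. The *share* of option $a$ is the random variable $\langle\rho_a,\nu\rangle=\sum_y\rho_a(y)\nu(y)$.

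An *instance* consists of the distribution of $(\omega,y_i,v_i)$ and the cost $C$. It is common knowledge among the agents.

### 2.2 Assumptions

**Assumption 1.** For each finite $A$, the cost $C$ is convex and lower semicontinuous on rules $Y\to\Delta(A)$. Constant rules are free. *Garbling* a rule, by applying a random map to its output, never raises its cost.

Convexity absorbs mixed strategies. Mutual information satisfies Assumption 1, and so does CIL's model. For the latter, let $y_i$ list the realizations of all finite-cost signals. Let $C(\rho)$ be the least expected cost of a strategy that induces $\rho$, net of the cost of the cheapest signal. This is the value of a linear program, so it is convex and lower semicontinuous.

An instance is *learnable* if the rule that reports $y_i$ has a finite cost $\bar c$. Every rule then costs at most $\bar c$. An instance is *revealing* if $v_i$ is a function of $y_i$. CIL work with both properties. We assume them only where stated.

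### 2.3 Mechanism Design

A mechanism proceeds in three steps.

1. The planner draws a profile of *notices* from a finite set, independently of everything else, and shows each agent her own.
2. Each agent chooses a rule over her finite set of messages.
3. The notices and messages determine a finite lottery over allocations $x_i\in X$, transfers $t_i$, and a decision $e$.

Agent $i$ maximizes the expectation of $v_i\cdot x_i+t_i-C(\rho_i)$. Equilibrium means Bayes–Nash equilibrium. Finiteness ensures that equilibria exist and excludes integer games.

Notices amount to random assignment to treatments and are not part of CIL's model. Our lower bound allows them. Our mechanisms use them only for social choice, where they are indispensable (Proposition 1).

### 2.4 Planner's Problem

Each problem has a loss and a benchmark $B(\mathcal G)$. The benchmark is the loss of a planner who knows the instance and observes a $\sigma$-field $\mathcal G\subseteq\sigma(\omega)$.

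1. *Market research.* The planner reports $e\in[-1,1]^d$ and loses $\mathbb E\|e-\bar v\|^2$. Here $B(\mathcal G)=\mathbb E\|\mathbb E[\bar v\mid\mathcal G]-\bar v\|^2$.

2. *Social choice.* The planner must set $x_1=\dots=x_n=e$ and loses $-\mathbb E[\bar v\cdot e]$. Here $B(\mathcal G)=-\mathbb E\max_{x\in X}\mathbb E[\bar v\mid\mathcal G]\cdot x$.

3. *Markets.* Supplying $q=\frac1n\sum_i x_i$ costs $\kappa(q)$ per capita, where $\kappa$ is known, convex and continuously differentiable. The loss is $\mathbb E\kappa(q)-\frac1n\sum_i\mathbb E[v_i\cdot x_i-C(\rho_i)]$. A *$\mathcal G$-plan* is a rule $\rho$ together with a $\mathcal G$-measurable lottery $x_a$ for each option. Here $B(\mathcal G)$ is the infimum over $\mathcal G$-plans of
$$\mathbb E\,\kappa\Big(\sum_a\langle\rho_a,\nu\rangle x_a\Big)-\sum_a\mathbb E[\rho_a(y_i)\,v_i\cdot x_a]+C(\rho).\tag{1}$$

In each case $B$ weakly falls as $\mathcal G$ grows. The *ex-ante benchmark* $B^{\mathrm{ante}}$ is its value at the trivial field. The *first best* is $B^{\mathrm{fb}}=B(\sigma(\nu))$. In revealing instances $\bar v$ is a function of $\nu$, so in the first two problems the first best is CIL's ex-post benchmark, up to a normalization of the loss.

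## 3 The Elicitation Frontier

A *$\mathcal G$-menu* is a finite list of options $(x_a,t_a)_{a\in A}$, where the lotteries $x_a$ and the bounded transfers $t_a$ are $\mathcal G$-measurable. An agent chooses from it using only her own evidence. A rule is *optimal* if it maximizes

$$\sum_a\mathbb E\big[\rho_a(y_i)(v_i\cdot x_a+t_a)\big]-C(\rho).\tag{2}$$

**Definition 1.** A rule is *$\mathcal G$-predictable* if all its shares are $\mathcal G$-measurable. The field $\mathcal G$ is *closed* if every $\mathcal G$-menu has a $\mathcal G$-predictable optimal rule. The *frontier* is
$$B^*=\sup\{B(\mathcal G):\mathcal G\text{ is closed}\}.$$

This definition involves only single-person decisions. The field $\sigma(\nu)$ is always closed, so $B^{\mathrm{fb}}\le B^*\le B^{\mathrm{ante}}$.

**Theorem 1.** *Fix any of the three problems.*

1. *In every instance, for every mechanism and every closed $\mathcal G$, some equilibrium has loss at least $B(\mathcal G)$. No strategy profile has loss below $B^{\mathrm{fb}}$.*
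2. *There is a sequence of mechanisms, indexed by $n$ and independent of the instance, such that:*
   - *(a) in every instance, the supremum of the loss over equilibria converges to $B^*$;*
   - *(b) in every learnable instance, the infimum of the loss over equilibria converges to $B^{\mathrm{fb}}$.*

The frontier can lie strictly between the benchmarks. Let $y_i=\omega=(\omega_1,\omega_2)$ be two independent fair signs and let $v_i=(\omega_1+\omega_2)/2$. Suppose $\omega_1$ is free to observe and $\omega_2$ costs $1$. At price zero an agent buys exactly when $\omega_1=1$, so every closed field contains $\sigma(\omega_1)$. That field is itself closed, because learning $\omega_2$ is worth at most $1/4$ in any $\sigma(\omega_1)$-menu. For market research, $B^{\mathrm{fb}}=0$, $B^*=1/4$ and $B^{\mathrm{ante}}=1/2$.

### 3.1 Jury-with-Betting Mechanism

Let $Z=[0,1]^{\mathbb N}$ with the product topology. A *polynomial* is a polynomial with rational coefficients in finitely many coordinates of $z\in Z$. A *polynomial lottery* is the Euclidean projection onto $D$ of a vector of $d$ polynomials.

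A *test* is a finite list of options $(x_a(z),t_a(z))$, each consisting of a polynomial lottery and a polynomial. A *bet* $(j,a,h,\lambda)$ consists of a test $j$, one of its options $a$, a polynomial $h$, and a positive integer $\lambda$. Both collections are countable, and we enumerate them once and for all.

Given a scale $N$, let $\Gamma=\{-1,-1+1/N,\dots,1\}^d$. In the *BDM mechanism*, an agent who bids $b\in\Gamma$ receives alternative $k$ with probability $(1+b_k)/(2d)$ and pays $\|b\|^2/(4d)$. Up to a term that does not depend on $b$, her utility is $-\|v_i-b\|^2/(4d)$.

**Definition 2.** The *jury-with-betting mechanism* at scale $N$ assigns five roles to a sample of agents. Each juror and each appraiser is *active* with a probability $\pi$ given below. Messages of inactive agents are ignored.

1. **Jurors.** There is one juror for each test named in the first $N$ bets. Juror $j$ picks an option $a_j$ from test $j$. If active, she receives its lottery and transfer, evaluated at the vector $z$ defined next.

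2. **Bettors.** For each $k\le N$, a panel of $N$ agents each accept or decline the $k$th bet $(j,a,h,\lambda)$. Let $z_k$ be the fraction who accept, and let $z_k=0$ for $k>N$. Declining pays zero. Accepting pays
$$\frac\lambda\pi\,\mathbf 1(\text{juror }j\text{ is active})\,\big(\mathbf 1(a_j=a)-h(z)\big).$$

3. **Witnesses.** There are $N$ pairs. Each witness names a label in $\{1,\dots,N\}$ and a table $T:\{1,\dots,N\}^2\to\{0,\dots,N\}$. If the two tables agree, she receives $T(\text{own label},\text{partner's label})$. Otherwise she pays $N$. The *record* $H_0$ lists the messages of all bettors and witnesses.

4. **Appraisers.** For $\ell=1,\dots,N^2$, appraiser $\ell$ submits a function from the possible values of $H_{\ell-1}$ to $\Gamma$. Its realized value $b_\ell$ is her bid. If she is active, the BDM mechanism is run on this bid.

5. **Forecasters.** For $\ell=1,\dots,N^2$, forecaster $\ell$ submits a function of the same kind, with realized value $f_\ell$. If appraiser $\ell$ is active, the forecaster pays $(N^2/\pi)\|f_\ell-b_\ell\|^2$. The record grows to $H_\ell=(H_{\ell-1},f_\ell)$.

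The planner draws $\tau$ uniformly from $\{0,N,\dots,N^2-N\}$ and computes $\hat v=\frac1N\sum_{\ell=\tau+1}^{\tau+N}f_\ell$. The last step depends on the problem.

- *Market research.* Set $\pi=1$ and $e=\hat v$.
- *Social choice.* With probability $1/N$, one juror or appraiser is drawn uniformly to be active. Only she is notified, and her lottery determines $e$. Otherwise nobody is active and $e$ maximizes $\hat v\cdot x$ over $X$.
- *Markets.* Set $\pi=1$. Every agent outside the sample is a *trader*. She submits a function from the possible values of $H_0$ to $X$, receives its realized value $x_i$, and pays $\nabla\kappa(q)\cdot x_i$.

Unspecified allocations and transfers are zero.

Let $n_N$ be the size of the sample, and let $R_N$ bound the absolute transfer to any of its members. We let $N=N(n)\to\infty$ so slowly that

$$n_N(1+R_N)/n\to0.\tag{3}$$

Payments to the sample therefore vanish per capita, even after adding a fee that makes them all nonnegative.

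### 3.2 Intuition for Theorem 1

Suppose $\mathcal G$ is closed and all other agents use $\mathcal G$-predictable rules. Then any mechanism looks to the remaining agent like a $\mathcal G$-menu, so she is willing to use a predictable rule as well. This gives the lower bound.

For the converse, let $\mathcal G$ be what the bettors' behavior reveals about the state. Each juror faces a $\mathcal G$-menu, and these menus are dense. Suppose some juror's shares were not $\mathcal G$-measurable. A bettor could then copy the juror's research and beat the odds that are fair given $\mathcal G$. Yet no panel beats those odds, because its own acceptance rate is part of $\mathcal G$. At high stakes this is a contradiction, so $\mathcal G$ is closed.

The planner must still interpret the record without knowing the prior, and the agents do this for him. Given the record, an appraiser's bid is an unbiased estimate of $\bar v$, whatever else she knows. So is a forecast of that bid. Because each forecast enters the record, the errors form a martingale difference sequence and average out. The witnesses are needed only for part 2(b).

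**Proposition 1.** *For social choice, no sequence of mechanisms without notices satisfies part 2(a) of Theorem 1.*

## 4 Reaching the First Best

Offer a lone agent each alternative at its expected value. Her net gain from information is

$$V=\max_{\rho:Y\to\Delta(X)}\ \sum_{x\in X}\mathbb E\big[\rho_x(y_i)\,(v_i-\mathbb Ev_i)\cdot x\big]-C(\rho)\ \ge 0.$$

For example, $V>0$ whenever some free signal moves her expected values at all.

**Definition 3.** The prior is *responsive* if, for every nonconstant $f:Y\to\mathbb R$, the conditional distributions of $\langle f,\nu\rangle$ given $y_i=y$ are distinct across $y\in Y$.

In words, agents with different evidence have different beliefs about any nontrivial population share.

**Theorem 2.** *Fix any of the three problems.*

1. *If $V=0$, then $B^*=B^{\mathrm{ante}}$.*
2. *If $V>0$, the instance is learnable, and the prior is responsive, then $B^*=B^{\mathrm{fb}}$.*
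3. *The responsive distributions of $\nu$ are open and dense in the weak topology. On a finite state space with at least $|Y|$ states, almost every distribution of $(\omega,y_i)$ is responsive.*

Under rational inattention, responsiveness is unnecessary. A *Shannon cost* is $\theta>0$ times the mutual information, in nats, between evidence and choice. Let $u(y)=\mathbb E[v_i\mid y_i=y]$.

**Theorem 3.** *Suppose costs are Shannon. Then $B^*=B^{\mathrm{fb}}$ in all three problems if $u$ is injective. The same equality holds in market research and social choice for every revealing instance.*

By contrast, take $d=1$ and $\theta\ge1/2$. CIL's BDM-with-betting mechanism then has an uninformed equilibrium for every prior and all stakes. If the others are uninformed, information is useless for the bet. In BDM, a signal $s$ is worth $\operatorname{Var}(\mathbb E[v_i\mid s])/4$, which by Pinsker's inequality is at most half its mutual information with $y_i$.

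### 4.1 Pilot-with-Betting Mechanism

The jury mechanism is enormous because it must handle every instance. In the generic case a simple mechanism suffices for market research, and it learns more than the mean. Let $d=1$.

**Definition 4.** The *pilot-with-betting mechanism* at scale $N$ has two groups.

- *Pilot.* For each price $p\in\Gamma$, the product is offered at that price to $N$ consumers. Let $z_p$ be the fraction who buy.
- *Survey.* Another $N$ consumers bid in the BDM mechanism. For every $p$, each also submits a function $\hat F_p:[0,1)\to\{0,1/N,\dots,1\}$ that is constant on the intervals $[l/N,(l+1)/N)$. She pays $N\sum_p\int_0^1(\hat F_p(s)-\mathbf 1(z_p\le s))^2\,ds$.

The estimate is the empirical distribution of the survey bids.

**Theorem 4.** *Suppose the instance is learnable and revealing, the prior is responsive, and $V>0$. Then the expected 1-Wasserstein distance between the estimate and the distribution of $v_i$ given $\omega$ is $O(N^{-1/2})$, uniformly over equilibria. The implied constant depends on the instance.*

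This is consistent with CIL's impossibility theorem, whose construction has $V=0$ and relies on a prior that is not responsive.

### 4.2 Intuition for Theorems 2–4

A consumer at the fair price is indifferent beforehand, which is when information matters most to her. If she gains nothing from information there, no mechanism can make her the first to use it.

If she does gain, pilot sales depend on the evidence, perhaps only slightly. Large bets on those sales then lead other agents to study everything that helps predict them. Under a responsive prior, that is all of their evidence. The survey bets on the pilot and the pilot does not bet at all, so there is no coordination problem.

## 5 Conclusion

What a planner can be sure to learn from a large population is determined by single-person decision problems, and he can learn it without knowing the environment. Generically, a small private motive to be informed can be amplified into the first best.

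The results have three limitations. First, Theorem 1 is asymptotic, gives no rate, and uses unbounded individual stakes. Second, we maintain a common prior. Third, as in CIL, agents study before seeing anything that others report. A planner who discloses reports first could shift beliefs and might guarantee more.

## A Proofs

### A.1 Notation

Measurability is understood up to null sets, and $\|\cdot\|_2$ is the $L^2$ norm. The set $W_{\mathcal G}=\{f\in\mathbb R^Y:\langle f,\nu\rangle\text{ is }\mathcal G\text{-measurable}\}$ is a linear subspace containing the constants. Hence the $\mathcal G$-predictable rules on a finite set form a nonempty compact convex set. We use four facts.

**Fact 1.** Objective (2) has the form $\sum_{y,a}w(y,a)\rho_a(y)-C(\rho)$. By Assumption 1, its maximizers form a nonempty convex set. If $w^n\to w$, $\rho^n\to\rho$, and $\rho^n$ is optimal for $w^n$, then $\rho$ is optimal for $w$, by lower semicontinuity.

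**Fact 2.** Let $K_i$ be nonempty compact convex sets of strategies. Suppose each agent has a best response in $K_i$ to every profile in $\prod_jK_j$. Then $\prod_jK_j$ contains an equilibrium. To see this, intersect the best-response sets with the $K_i$ and apply Fact 1 and Kakutani's theorem.

**Fact 3.** Allocations are worth between $-1$ and $1$. So no deviation from a best response raises expected transfers, net of information costs, by more than $2$.

**Fact 4.** Let $\zeta$ be a random element of $Z$. Every bounded $\sigma(\zeta)$-measurable variable is an $L^2$ limit of polynomials in $\zeta$, by Stone–Weierstrass and the density of continuous functions. Since projection onto $D$ is 1-Lipschitz, every $\sigma(\zeta)$-measurable lottery is an $L^2$ limit of polynomial lotteries in $\zeta$.

### A.2 Proof of Theorem 1

**Part 1.** Fix a mechanism and a field $\mathcal G$. Suppose all agents other than $i$ use $\mathcal G$-predictable rules after every notice. Given $\omega$ and the notices, their messages are independent of $(y_i,v_i)$, and the probability of each message profile is a product of shares. Hence $i$'s expected allocation and transfer, given $\omega$, her notice and her message, are $\mathcal G$-measurable. After each notice she therefore faces a $\mathcal G$-menu. If $\mathcal G$ is closed, Fact 2 gives an equilibrium in which all rules are $\mathcal G$-predictable.

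It remains to show that any profile of $\mathcal G$-predictable rules has loss at least $B(\mathcal G)$. This also proves the second claim, because every rule is $\sigma(\nu)$-predictable.

In the first two problems, the distribution of $e$ given $\omega$ is $\mathcal G$-measurable. So $\mathbb E[(\bar v-\mathbb E[\bar v\mid\mathcal G])\cdot e]=0$, which gives the bound.

In the market problem, each agent and notice define a $\mathcal G$-plan, consisting of her rule and her expected allocations. Form one plan by drawing an agent uniformly, drawing her notice, and following the corresponding plan, with disjoint option sets. By Assumption 1, its cost is at most the average information cost. Its aggregate allocation is $\mathbb E[q\mid\omega]$, and its allocation value is $\frac1n\sum_i\mathbb E[v_i\cdot x_i]$. By Jensen's inequality, (1) for this plan is at most the loss.

**Part 2.** We use four lemmas about jury-with-betting, proved in A.7–A.10. All limits are as $n\to\infty$.

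**Lemma 1.** *Every sequence of equilibria has a subsequence along which $z$ converges in probability to a function $\zeta$ of the state, with $\sigma(\zeta)$ closed.*

**Lemma 2.** *In a learnable instance, there is a sequence of equilibria along which the frequencies of the witnesses' labels converge in probability to a function $\zeta$ of the state, with $\sigma(\zeta)=\sigma(\nu)$.*

**Lemma 3.** *Let $\hat H=(\tau,H_{\tau+N})$. In every equilibrium, $\|\hat v-\mathbb E[\bar v\mid\hat H]\|_2=O(N^{-1/2})$, with a constant that depends only on $d$.*

**Lemma 4.** *Suppose that, along a sequence of equilibria, some $Z$-valued functions $\zeta^n$ of $H_0$ converge in probability to a function $\zeta$ of the state. Then the limit superior of the loss is at most $B(\sigma(\zeta))$.*

By Lemmas 1 and 4, every sequence of equilibria has a subsequence whose loss is asymptotically at most $B^*$. Together with part 1, this proves 2(a). Lemmas 2 and 4 and part 1 prove 2(b). ∎

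### A.3 Proof of Theorem 2

**Part 1.** For a constant menu, (2) equals
$$\Big\{\sum_a\mathbb E[\rho_a(y_i)(v_i-\mathbb Ev_i)\cdot x_a]-C(\rho)\Big\}+\sum_a\langle\rho_a,\mu\rangle(\mathbb Ev_i\cdot x_a+t_a).$$
Garbling $a$ into an alternative drawn from $x_a$ shows that the term in braces is at most $V=0$. So a constant rule is optimal, and the trivial field is closed.

**Part 2.** Let $\mathcal G$ be closed. The menu defining $V$ has a $\mathcal G$-predictable optimal rule, which is nonconstant because $V>0$. So $S=\langle f,\nu\rangle$ is $\mathcal G$-measurable for some nonconstant $f:Y\to[0,1]$.

Let $F_y$ be the distribution function of $S$ given $y_i=y$. By responsiveness, these functions are at least some $\gamma>0$ apart in $L^2[0,1]$. Consider the $\mathcal G$-menu with options $y\in Y$, the default allocation, and transfers
$$t_y=-\lambda\int_0^1(F_y(s)-\mathbf 1(S\le s))^2\,ds.$$
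Given $y_i=y$, choosing $y'\ne y$ loses $\lambda\|F_y-F_{y'}\|_2^2\ge\lambda\gamma^2$. An optimal rule therefore misreports with probability at most $\bar c/(\lambda\gamma^2)$.

As $\lambda\to\infty$, the predictable optimal rules converge to the truthful rule, which is therefore predictable too. Thus $\sigma(\nu)\subseteq\mathcal G$ and $B(\mathcal G)\le B^{\mathrm{fb}}$.

**Part 3.** Take a finite state space with at least $|Y|$ states. Outside the zero sets of finitely many nonzero homogeneous polynomials in the joint probabilities, two properties hold:

- The matrix $(\Pr[y\mid\omega])$ has rank $|Y|$.
- For each nonempty proper set $E$ of states, the numbers $\Pr[E\mid y]$ are distinct across $y$.

For nonconstant $f$, the first property makes $\langle f,\nu\rangle$ nonconstant. The second, applied to the set of states where it is largest, gives responsiveness. Finitely supported priors are weakly dense, and we can split their atoms to obtain at least $|Y|$ states. So responsive priors are dense.

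For openness, let non-responsive priors $P_n$ converge to a prior $P$ with $\mu>0$. Normalize the offending functions $f_n$ to have minimum $0$ and maximum $1$. Along a subsequence, $f_n\to f$ and the offending pair $y\ne y'$ is fixed. For every continuous $\phi$,
$$\mathbb E_{P_n}\Big[\Big(\frac{\nu(y)}{\mu_n(y)}-\frac{\nu(y')}{\mu_n(y')}\Big)\phi(\langle f_n,\nu\rangle)\Big]=0.$$
The integrands converge uniformly, so the identity holds for $P$ and the nonconstant function $f$. Hence $P$ is not responsive. ∎

### A.4 Proof of Theorem 3

Let $\mathcal G$ be closed. We show that $W_{\mathcal G}$ contains every function of $u(y)$. This suffices. If $u$ is injective, it makes $\nu$ $\mathcal G$-measurable. In a revealing instance, it makes $\bar v=\sum_y\nu(y)u(y)$ $\mathcal G$-measurable.

We may assume that $u$ is nonconstant. Choose $\xi\in D$ so that $g(y)=\exp(\xi\cdot u(y)/\theta)$ separates the distinct values of $u$. For $s>0$, let
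$$f_s(y)=\frac{s\,g(y)}{1+s\,g(y)},\qquad \beta_s=\langle f_s,\mu\rangle.$$
Define a price $p$ by $s=\exp(-p/\theta)\,\beta_s/(1-\beta_s)$. We claim that buying with probability $f_s(y)$ is the unique optimal rule when $\xi$ is offered at price $p$. This is the logit solution of Matějka and McKay (2015), and we verify it directly.

Mutual information is the minimum over $\beta\in[0,1]$ of the expected relative entropy of the rule with respect to $\mathrm{Bernoulli}(\beta)$. Put $G=\exp(-p/\theta)g$. For fixed $\beta$, the unique best rule buys with probability $\beta G/(\beta G+1-\beta)$, and it yields
$$\theta\,\mathbb E\log\big(\beta G(y_i)+1-\beta\big).$$
This is strictly concave in $\beta$. At $\beta_s$ the best rule is $f_s$, and the derivative is $\theta\big(\langle f_s,\mu\rangle/\beta_s-(1-\langle f_s,\mu\rangle)/(1-\beta_s)\big)=0$. This proves the claim, so $f_s\in W_{\mathcal G}$ for all $s>0$.

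Let $g_1,\dots,g_L$ be the distinct values of $g$. The functions $s\mapsto sg_l/(1+sg_l)$ have distinct poles, so they are linearly independent. Hence the $f_s$ span all functions of $u(y)$. ∎

### A.5 Proof of Theorem 4

Let $p_N$ be the grid price nearest to $\mathbb Ev_i$. Let $F_{p,y}$ be the equilibrium distribution function of $z_p$, given that a survey participant has evidence $y$.

We first show that, for large $N$ and in every equilibrium, the functions $F_{p_N,y}$ are at least some fixed $\gamma>0$ apart in $L^2[0,1]$. Each pilot consumer at price $p_N$ earns at least $V-1/N$. Their average purchase rule $f^N$ therefore satisfies
$$\mathbb E[f^N(y_i)(v_i-\mathbb Ev_i)]\ge V-2/N.$$
Any sequence of equilibria thus has a subsequence along which $f^N$ converges to a nonconstant $f$. Along it, $z_{p_N}\to\langle f,\nu\rangle$ in probability. So the $F_{p_N,y}$ converge in $L^2[0,1]$ to limits that are distinct by responsiveness. This proves the separation.

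A survey participant's expected penalty is a constant plus $N\sum_p\mathbb E\|\hat F_p-F_{p,y_i}\|_2^2$. She could learn $y_i$, bid optimally, and round each $F_{p,y_i}$ to the grid. Comparing with this strategy gives
$$N\sum_p\mathbb E\|\hat F_p-F_{p,y_i}\|_2^2\le\bar c+\frac{N(2N+1)}{4N^2}\le\bar c+1.$$
Let $\hat y$ minimize $\|\hat F_{p_N}-F_{p_N,y}\|_2$ over $y$. By Markov's inequality, $\Pr[\hat y\ne y_i]\le4(\bar c+1)/(N\gamma^2)$.

Replacing her bid $b_i$ by the grid point nearest to $u(\hat y)$ is a garbling that leaves her forecasts unchanged. It cannot be profitable, so $\mathbb E(b_i-v_i)^2=O(1/N)$.

The empirical distributions of bids and of values are therefore $O(N^{-1/2})$ apart in expectation. Values are conditionally i.i.d. with finite support, so their empirical distribution is $O(N^{-1/2})$ in expectation from their distribution given $\omega$. ∎

### A.6 Proof of Proposition 1

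Let $d=1$, let $\omega$ be a fair sign, and let $y_i=v_i$. The value is $1$ with probability $0.2$, $-1$ with probability $0.1$, and $\omega/2$ with probability $0.7$. A free signal reveals $v_i$ except that it pools $\pm1/2$. A revealing signal costs $c$. In a constant menu whose allocation probabilities lie in an interval of length $\eta$, the revealing signal adds at most $0.7\eta/4$.

When $c=1$, the trivial field is therefore closed and $B^*=-0.1$. Suppose a sequence without notices satisfies 2(a). By A.2 it has equilibria in which all shares are constant, so that all rules depend only on the free signal. Their loss is $-0.1\Pr[e=1]$, so $\varepsilon_n=\Pr[e=0]\to0$.

In these equilibria each agent faces a single constant menu. Some message that is optimal for her when $v_i=-1$ yields $e=1$ with probability at least $1-10\varepsilon_n$. For every value $v_i\ge-1$, this message is at least as good as any message with a lower probability. So the revealing signal adds at most $1.75\,\varepsilon_n$. For large $n$, the same profiles are therefore equilibria when $c=0.1$, with loss tending to $-0.1$.

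But when $c=0.1$, an agent facing price zero strictly prefers the revealing signal, and her shares identify $\omega$. So $B^*=-0.225$, a contradiction. ∎

### A.7 Proof of Lemma 1

Let $\rho^n_j$ be the rule that juror $j$ uses when active. Let $\alpha^n_k\in[0,1]^Y$ be the average acceptance rule in panel $k$. Pass to a diagonal subsequence along which $\rho^n_j\to\rho_j$ and $\alpha^n_k\to\alpha_k$ for all $j$ and $k$. Put $\zeta_k=\langle\alpha_k,\nu\rangle$ and $\mathcal G=\sigma(\zeta)$.

Given $\omega$, the fraction $z_k$ has mean $\langle\alpha^n_k,\nu\rangle$ and variance at most $1/(4N)$. So $z\to\zeta$ in probability. We show that $\mathcal G$ is closed in three steps.

*Step 1: $\rho_j$ is optimal for test $j$ evaluated at $\zeta$.* The juror cannot affect $z$. Her objective has coefficients $\mathbb E[\mathbf 1(y_j=y)(v_j\cdot x_a(z)+t_a(z))]$, which converge to the same expression with $\zeta$ in place of $z$. Now apply Fact 1. In particular, $C(\rho_j)<\infty$.

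*Step 2: $\rho_j$ is $\mathcal G$-predictable.* Fix an option $a$, and put $g=\langle\rho_{j,a},\nu\rangle$ and $\hat g=\mathbb E[g\mid\mathcal G]$. Take any polynomial $h$ and positive integer $\lambda$. Let $k$ index the bet $(j,a,h,\lambda)$, and let $\eta=\mathbb E|\hat g-h(\zeta)|$.

The factor $1/\pi$ cancels the probability of activation. Given $\omega$, the juror's choice is independent of the bettors' messages. So the average expected transfer in panel $k$ converges to
$$\lambda\,\mathbb E[\zeta_k(g-h(\zeta))]=\lambda\,\mathbb E[\zeta_k(\hat g-h(\zeta))]\le\lambda\eta,$$
where the equality holds because $\zeta_k$ is $\mathcal G$-measurable.

Take a member of the panel whose expected transfer is at most the average. She could instead run $\rho_j$ on her own evidence and accept exactly when it returns $a$. This costs at most $C(\rho_j)$ and moves $z_k$ by at most $1/N$. Her expected transfer would converge to
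$$\lambda\,\mathbb E[g(g-h(\zeta))]\ge\lambda\big(\mathbb E(g-\hat g)^2-\eta\big).$$
Fact 3 gives
$$\mathbb E(g-\hat g)^2\le2\eta+\frac{C(\rho_j)+2}{\lambda}.$$
Here $\lambda$ is arbitrary, and $\eta$ can be made arbitrarily small by Fact 4. So $g=\hat g$.

*Step 3: $\mathcal G$ is closed.* By Fact 4, every $\mathcal G$-menu is an $L^2$ limit of tests evaluated at $\zeta$, all with the same option set. The corresponding rules $\rho_j$ have a limit point. It is optimal for the menu by Step 1 and Fact 1. It is predictable by Step 2, since the predictable rules form a compact set. ∎

### A.8 Proof of Lemma 2

Call $y$ and $y'$ equivalent if $\nu(y)/\mu(y)=\nu(y')/\mu(y')$ almost surely. Label the classes $1,\dots,K$, and let $L_a$ be the common ratio in class $a$. The share of class $a$ is $\mu(a)L_a$, so the class shares generate $\sigma(\nu)$.

Given any evidence in class $a$, another agent is in class $b$ with probability $p_a(b)=\mu(b)\mathbb E[L_aL_b]$. If $p_a=p_{a'}$, then $\mathbb E[(L_a-L_{a'})L_b]=0$ for all $b$. Taking $b=a$ and $b=a'$ gives $\mathbb E(L_a-L_{a'})^2=0$, so $a=a'$. Hence we can fix $\gamma\in(0,1/2]$ with $\gamma\le\|p_a-p_{a'}\|^2/4$ for all $a\ne a'$.

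Let $\delta_b$ be the $b$th unit vector in $\mathbb R^K$. For $N\ge K$, define
$$T(a,b)=\big\lfloor N\big(1-\|p_a-\delta_b\|^2/4\big)\big\rfloor\quad\text{if }a,b\le K,$$
and $T(a,b)=0$ otherwise. Call a message *sincere* if it names $T$ and the sender's true class. Against a sincere partner, and given any evidence, the sincere message earns at least $N\gamma-1$ more than any other.

Let $\varepsilon_N=2(\bar c+2)/(N\gamma)$, and suppose the partner is insincere with probability at most $\varepsilon_N$. Given evidence $y$, this changes the expected payment from any message by at most $2N\varepsilon_N/\mu(y)=O(1)$. For large $N$, sincerity therefore keeps an advantage of at least $N\gamma/2$.

The sincere rule costs at most $\bar c$. By Fact 3, every best response is then insincere with probability at most $\varepsilon_N$. Apply Fact 2, restricting witnesses to such rules and leaving all other agents unrestricted. In the resulting equilibria, the label frequencies converge in probability to the class shares. ∎

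### A.9 Proof of Lemma 3

Let $P_\ell=\mathbb E[\bar v\mid H_\ell]$, and let $b_\ell$ be generated by the rule that appraiser $\ell$ uses when active. The records depend neither on activation nor on the appraisers' messages.

Consider appraiser $\ell$ or forecaster $\ell$, with message $m$ and realized report $r=m(H_{\ell-1})$. Her target $w$ is her own value vector in the first case and $b_\ell$ in the second. Her message affects neither $H_{\ell-1}$ nor $w$. Put $\hat w=\mathbb E[w\mid m,H_{\ell-1}]$.

She can garble $m$ into the function that reports the grid point nearest to $\hat w$. This lowers $\mathbb E\|r-w\|^2$ by at least $\mathbb E\|r-\hat w\|^2-d/(4N^2)$. For the appraiser, the reduction cannot be positive. For the forecaster, it is at most $2/N^2$ by Fact 3. In both cases $\|r-\hat w\|_2=O(1/N)$, and so $\|\mathbb E[r-w\mid H_{\ell-1}]\|_2=O(1/N)$.

The appraiser's values are independent of $H_{\ell-1}$ given $\omega$, so their mean given $H_{\ell-1}$ is $P_{\ell-1}$. Combining the two bounds,
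$$\big\|\mathbb E[f_\ell\mid H_{\ell-1}]-P_{\ell-1}\big\|_2=O(1/N).\tag{4}$$

Now write $\hat v-P_{\tau+N}$ as the average over $\tau<\ell\le\tau+N$ of
$$\big(f_\ell-\mathbb E[f_\ell\mid H_{\ell-1}]\big)+\big(\mathbb E[f_\ell\mid H_{\ell-1}]-P_{\ell-1}\big)+\big(P_{\ell-1}-P_{\tau+N}\big).$$
The first terms are martingale differences, so their average has norm at most $\sqrt{d/N}$. The second terms are bounded by (4).

Since $(P_\ell)$ is a martingale, the average of the third terms has squared norm at most $\mathbb E\|P_{\tau+N}-P_\tau\|^2$. The $N$ block increments are orthogonal and $\tau$ picks one uniformly, so this is at most $d/N$. Finally, $P_{\tau+N}=\mathbb E[\bar v\mid\hat H]$ because $\tau$ is independent of everything else. ∎

### A.10 Proof of Lemma 4

Let $P=\mathbb E[\bar v\mid\hat H]$. Both $\hat v$ and $\zeta^n$ are functions of $\hat H$.

*Market research.* Let $h$ be a vector of $d$ polynomials. By Lemma 3,
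$$\|\hat v-\bar v\|_2\le\|P-\bar v\|_2+o(1)\le\|h(\zeta^n)-\bar v\|_2+o(1)\to\|h(\zeta)-\bar v\|_2.$$
Let $h(\zeta)$ approach $\mathbb E[\bar v\mid\zeta]$, using Fact 4.

*Social choice.* With probability $1-1/N$, independently of the records and the state, the outcome is the maximizer $\hat e$ of $\hat v\cdot x$. For any polynomial lottery $\chi$, Lemma 3 gives
$$\mathbb E[\bar v\cdot\hat e]=\mathbb E[P\cdot\hat e]\ge\mathbb E[P\cdot\chi(\zeta^n)]-o(1)=\mathbb E[\bar v\cdot\chi(\zeta)]-o(1).$$
Let $\chi(\zeta)$ approach an optimal $\sigma(\zeta)$-measurable choice, using Fact 4.

*Markets.* By Fact 4, it suffices to compare with a plan whose rule $\rho$ has finite cost and whose lotteries are $\chi_a(\zeta)$, for polynomial lotteries $\chi_a$. Put
$$q^*=\sum_a\langle\rho_a,\nu\rangle\chi_a(\zeta),\qquad U^*=\sum_a\mathbb E[\rho_a(y_i)\,v_i\cdot\chi_a(\zeta)]-C(\rho).$$
Let $p=\nabla\kappa(q)$ be the equilibrium price, and let $p^{-i}$ be the price computed with $x_i$ replaced by zero. Whatever trader $i$ does, the price is within $o(1)$ of $p^{-i}$, uniformly. Given $\omega$, the pair $(H_0,p^{-i})$ is independent of her evidence, values and randomization.

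Trader $i$ can run $\rho$ and, on outcome $a$, submit a random function whose value at each record has distribution $\chi_a(\zeta^n)$. This is a garbling of $\rho$. Her equilibrium payoff therefore satisfies
$$\mathbb E[(v_i-p)\cdot x_i]-C(\rho_i)\ge U^*-\mathbb E[p\cdot q^*]-o(1),$$
uniformly in $i$. Each member of the sample spends at most $2+2R_N$ on information, so by (3) the sample contributes $o(1)$ to per-capita quantities. Averaging over agents,
$$\frac1n\sum_i\mathbb E[v_i\cdot x_i-C(\rho_i)]\ge U^*+\mathbb E[p\cdot(q-q^*)]-o(1).$$
Convexity gives $p\cdot(q-q^*)\ge\kappa(q)-\kappa(q^*)$. So the loss is at most $\mathbb E\kappa(q^*)-U^*+o(1)$, which is the value of (1) for the plan, up to $o(1)$. ∎

## References

Abreu, D. and H. Matsushima (1992). Virtual implementation in iteratively undominated strategies: Incomplete information. Working paper.

Becker, G., M. DeGroot and J. Marschak (1964). Measuring utility by a single-response sequential method. *Behavioral Science* 9.

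Bergemann, D., S. Morris and S. Takahashi (2017). Interdependent preferences and strategic distinguishability. *Journal of Economic Theory* 168, 329–371.

Bergemann, D. and J. Välimäki (2002). Information acquisition and efficient mechanism design. *Econometrica* 70, 1007–1033.

Brooks, B. (2013). Surveying and selling: Belief and surplus extraction in auctions. Working paper.

Buterin, V. (2024). From prediction markets to info finance. Online essay.

Camara, M., N. Immorlica and B. Lucier (2025). Eliciting informed preferences. arXiv:2505.19570.

Gao, X. A., J. Wright and K. Leyton-Brown (2019). Incentivizing evaluation with peer prediction and limited access to ground truth. *Artificial Intelligence* 275.

Grossman, S. and J. Stiglitz (1980). On the impossibility of informationally efficient markets. *American Economic Review* 70.

Jehiel, P. and B. Moldovanu (2001). Efficient design with interdependent valuations. *Econometrica* 69.

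Larionov, D., H. Pham, T. Yamashita and S. Zhu (2025). First best implementation with costly information acquisition. *Journal of Economics & Management Strategy* 34, 889–898.

Matějka, F. and A. McKay (2015). Rational inattention to discrete choices: A new foundation for the multinomial logit model. *American Economic Review* 105.

McLean, R. and A. Postlewaite (2002). Informational size and incentive compatibility. *Econometrica* 70.

Miller, N., P. Resnick and R. Zeckhauser (2005). Eliciting informative feedback: The peer-prediction method. *Management Science* 51.

Pakzad-Hurson, B. (2022). Crowdsourcing and optimal market design. *ACM Conference on Economics and Computation*.

Pei, H. and B. Strulovici (2021). Robust implementation with costly information. arXiv:2112.06032.

Schoenebeck, G. and B. Tao (2021). Wisdom of the crowd voting: Truthful aggregation of voter information and preferences. *NeurIPS*.

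Srinivasan, S., E. Karger and Y. Chen (2023). Self-resolving prediction markets for unverifiable outcomes. arXiv:2306.04305.
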